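\documentclass[prl,a4paper,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Erd\H{o}s numbers and percolation threshold of large quantum computer hardware}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the {\AA}berg network of register states of a quantum computer, so far studied by enumeration for up to $n_q=30$ qubits. Its clusters and its critical coupling are obtained exactly for every disorder realization. We prove that the typical Erd\H{o}s number of the full network grows as $w_0\,n_q\sqrt{\ln n_q/(8\pi)}$, where $w_0$ is fixed by a Monge--Amp\`ere equation and lies between 1 and about 1.04. The same law, with another constant that we identify, holds in the diluted network at sufficiently strong coupling. The percolation threshold grows as $n_q^{1/4}$ and has an explicit limiting distribution, so it separates from the quantum chaos border in large computers. We also explain why the susceptibility peaks when one cluster holds half of the states.
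\end{abstract}

\maketitle

{\it Introduction.-} In a small-world network, such as the web of acquaintances probed by Milgram \cite{milgram}, the number of links between two typical nodes, or Erd\H{o}s number $N_E$, grows at most as the logarithm of the number of nodes \cite{newman}. Da Silva Junior, Shepelyansky and Lages \cite{source} recently applied this idea to the register states of a quantum computer (QC), linked by residual interactions. They found $N_E\approx9$ for $n_q=24$ qubits. Keeping only the links that pass the {\AA}berg criterion \cite{aberg}, they observed a percolation transition for $n_q\le30$ and related it to the quantum chaos border \cite{georgeot}. They left open why the susceptibility peaks when the largest cluster holds half of the states. Percolation in a many-body basis had earlier been used as a proxy for many-body localization \cite{roy,prelovsek}. In this Letter we solve the network of Ref.~\cite{source} and derive the growth laws of its Erd\H{o}s number and of its threshold, including the constants.

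We rely on two earlier lines of work. First, the network is a token graph \cite{token}, and distances in such graphs are optimal matching costs \cite{heuvel}. Second, random matching in two dimensions has a well-known logarithmic correction \cite{akt}. Its constant was found for quadratic cost in Refs.~\cite{clps,ast}, and very recently for every finite power $q\ge1$ of the Euclidean distance by Armegioiu, Goldman, Grotto and Trevisan \cite{aggt} (see also \cite{huang}). They introduced a martingale over length scales and a Monge--Amp\`ere flow, which they solve using rotational symmetry. The QC problem has no such symmetry, and for a diluted network its metric is random. We therefore extend their linear-cost result to an arbitrary norm, and then to the metric of a percolation cluster. All proofs are given in the Supplemental Material (SupMat).

{\it Model description.-} The hardware Hamiltonian is \cite{georgeot,source}
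\begin{equation}
H=\sum_i\Gamma_i\sigma^z_i+\sum_{\langle ij\rangle}J_{ij}\sigma^x_i\sigma^x_j ,
\end{equation}
on a periodic square lattice with an even number $n_q$ of qubits. Here $\Gamma_i=\Delta_0+\delta_i$ and $J_{ij}=Jr_{ij}$. The variables $\delta_i\in[-\delta/2,\delta/2]$ and $r_{ij}\in[-1,1]$ are independent and uniform. The nodes are the $N_b=\binom{n_q}{n_q/2}$ register states with $S_z=0$. Two nodes are linked if they differ by the exchange of opposite spins across a bond with
\begin{equation}\label{aberg}
|J_{ij}|>A\,|\Gamma_i-\Gamma_j| .
\end{equation}
We call such a bond active, and any other bond cut. The parameters enter only through
\begin{equation}
g=J/(A\delta),
\end{equation}
and the full network $A=0$ corresponds to $g=\infty$. As in Ref.~\cite{source}, $\phi$ is the fraction of states in the largest cluster, $J_c$ is the coupling at which $\phi$ first reaches $1/2$, and $C=Jn_q/\delta$. Limits $n_q\to\infty$ are taken on $L\times L$ arrays.

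{\it Properties of the {\AA}berg network.-} Condition (\ref{aberg}) does not depend on the register state. The active bonds thus divide the qubits into connected groups, which we call islands. Let island $a$ have $m_a$ qubits and $e_a$ active bonds. Two states belong to the same cluster if and only if they have the same number $k_a$ of up spins on every island. The numbers of nodes and links of that cluster are
\begin{equation}\label{size}
s=\prod_a\binom{m_a}{k_a},\qquad
n_\ell=s\!\!\sum_{a:\,m_a>1}\!\! e_a\frac{k_a(m_a-k_a)}{m_a(m_a-1)} .
\end{equation}
With $\beta_m=2^{-m}\binom{m}{\lfloor m/2\rfloor}$, this gives
\begin{equation}\label{phi}
\phi=\frac{1}{\beta_{n_q}}\prod_a\beta_{m_a}.
\end{equation}
Table~\ref{tab} shows that Eq.~(\ref{size}) accounts for all the node and link counts quoted in Figs.~5 and S6 of Ref.~\cite{source}.

\begin{table}[t]
\caption{\label{tab}Counts reported in Ref.~\cite{source} for $n_q=16$, and island patterns that reproduce them through Eq.~(\ref{size}). Fully polarized islands are omitted.}
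\begin{ruledtabular}
\begin{tabular}{rrl}
$s$ & $n_\ell$ & islands $(m_a,k_a,e_a)$\\ \hline
6 & 7 & $(3,1,2),(2,1,1)$\\
18 & 33 & $(3,1,2),(3,1,2),(2,1,1)$\\
60 & 142 & $(5,2,4),(3,1,2),(2,1,1)$\\
336 & 1\,022 & $(8,3,7),(3,1,2),(2,1,1)$\\
3\,432 & 12\,804 & $(13,6,12),(2,1,1)$\\
12\,870 & 68\,640 & $(16,8,20)$
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the Erd\H{o}s number. Fix $2<g\le\infty$. One island then contains a fraction $\theta>0$ of the qubits. The shortest active path between distant qubits $x,y$ of this island has length close to $\mu(x-y)$, where $\mu$ is a deterministic norm depending on $g$. Let $K=\{p:\ p\cdot y\le\mu(y)\text{ for all }y\}$, and let $w_K$ be the unique concave solution \cite{le} of
\begin{equation}\label{MA}
w^2\det D^2w=1\ \text{ in }K,\qquad w=0\ \text{ on }\partial K .
\end{equation}
Choose the hub uniformly in the band, and the target uniformly in the cluster of the hub. Our main result is
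\begin{equation}\label{erdos}
\frac{N_E}{n_q\sqrt{\ln n_q}}\;\longrightarrow\; w_K(0)\sqrt{\frac{\theta}{8\pi}} ,
\end{equation}
in the sense that the mean absolute difference tends to zero as $n_q\to\infty$. In particular, the distribution of $N_E$ concentrates on this value.

For $A=0$ we have $\theta=1$, $\mu(y)=|y_1|+|y_2|$ and $K=[-1,1]^2$. In this case Eq.~(\ref{erdos}) also holds for the band-center hub of Ref.~\cite{source}, and $w_0=w_K(0)$ satisfies
\begin{equation}\label{bounds}
1\le w_0\le\Big[\int_0^\infty\!(1+t^2)\,e^{-t^2-t^4/2}\,dt\Big]^{-1}\approx1.04 .
\end{equation}
At $n_q=24$ the leading term lies between 8.5 and 8.9, close to the reported $N_E\approx9$, although our proof does not control the corrections at this size. For large $n_q$, the ratio $N_E/\ln N_b$ diverges as $\sqrt{\ln\ln N_b}$. The network therefore misses the strict small-world property by this slowly growing factor.

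The threshold is also exactly solvable. For every $n_q\ge10$ and every realization, $\phi\ge1/2$ holds if and only if the list of island sizes is
\begin{equation}\label{patterns}
(n_q),\qquad(n_q-1,1)\qquad\text{or}\qquad(n_q-2,2).
\end{equation}
To find $J_c$, one sorts the $2n_q$ numbers $A|\Gamma_i-\Gamma_j|/|r_{ij}|$ and adds bonds in this order until one of these patterns appears. This takes $O(n_q\ln n_q)$ operations, with no enumeration of the $N_b$ states.

The threshold is thus set by the last isolated qubits, like the connectivity threshold of a random graph \cite{er}. For $g\ge1$ their mean number is
\begin{equation}\label{lambda}
\lambda=\kappa\,n_q\,(A\delta/J)^4,\qquad\kappa=83/5040 .
\end{equation}
At fixed $\lambda$ and $n_q\to\infty$, the variable $\log_2(1/\phi)$ converges to a Poisson variable of mean $\lambda$, and
\begin{equation}\label{law}
\Prob(J_c\le J)=(1+\lambda)\,e^{-\lambda}+O(n_q^{-1/2}).
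\end{equation}
The mean threshold is asymptotically
\begin{equation}\label{mean}
\E J_c\simeq\Gamma(7/4)\,(\kappa n_q)^{1/4}A\delta\approx0.329\,A\delta\,n_q^{1/4}.
\end{equation}
Its relative standard deviation tends to $[\Gamma(3/2)/\Gamma(7/4)^2-1]^{1/2}\approx0.22$, so $J_c$ is not self-averaging.

Hence $C_c=J_cn_q/\delta$ grows as $n_q^{5/4}$, and the linear fit $C_c\approx0.445\,n_q$ of Ref.~\cite{source} cannot persist. The extra factor is hard to detect there, since $n_q^{1/4}$ changes by only 26\% between 12 and 30 qubits. At $n_q=30$ and $A=0.3$, Eq.~(\ref{mean}) gives $0.23\,\delta$, about half of the fitted value. It gives $0.46\,\delta$ if the spacing in Eq.~(\ref{aberg}) is replaced by the actual energy difference $2|\Gamma_i-\Gamma_j|$. We cannot tell from the published data whether this convention explains the gap. It only rescales $A$.

Finally, define the susceptibility $\chi$ in the usual way, by removing one largest cluster. Then
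\begin{equation}\label{chi}
\chi\le N_b\,\phi(1-\phi)\le N_b/4 .
\end{equation}
For $n_q\ge10$, the value $N_b/4$ is attained exactly for the pattern $(n_q-1,1)$. The spin of the isolated qubit is then conserved, and the network consists of two halves exchanged by the global spin flip. With probability tending to one, this pattern appears at $J_c$ and lasts until the last qubit is attached. This explains both the peak at $\phi=1/2$ and the plateau seen in Ref.~\cite{source}.

{\it Discussion.-} The clusters and the threshold of the {\AA}berg network can now be computed at any size, and Eqs.~(\ref{erdos}) and (\ref{law}) give its behavior in a large QC. These results limit the analogy with quantum chaos. At fixed $J/\delta$ and $A>0$, a finite fraction of the qubits is isolated and $\phi$ is exponentially small in $n_q$. At the chaos border $J=C\delta/n_q$ of Ref.~\cite{georgeot}, the whole array has on average at most $2C/A$ active bonds, so the largest cluster stays bounded in probability. The ratio of the percolation threshold to this border diverges as $n_q^{5/4}$.

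Our results concern the network and do not test the chaos border itself. It remains open to find $w_0$ in closed form, to obtain the rate of convergence in Eq.~(\ref{erdos}), and to extend that equation below $g=2$, down to the point where the macroscopic island disappears.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{1}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent{\Large Supplemental Material for\\ {\bf Erd\H{o}s numbers and percolation threshold of large quantum computer hardware}}

\section*{Mathematical definitions}

We write $n=n_q$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the system size, and $c$ denotes a small positive constant. A register state is a field $\eta_x\in\{0,1\}$, equal to 1 on up spins.

If the clusters have sizes $s_1\ge s_2\ge\dots$, then $\phi=s_1/N_b$ and $\chi=\sum_{i\ge2}s_i^2/N_b$. The formula printed in Ref.~\cite{source} removes all clusters tied for the largest size. Read literally, it would give $\chi=0$ for two equal halves. We remove only one.

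On a torus of side $L$ with a semimetric $\rho$, the transport norm of a charge distribution $\xi$ is
\begin{equation}\label{norm}
\|\xi\|_\rho=\sup\big\{\langle\xi,f\rangle:\ |f(x)-f(y)|\le\rho(x,y),\ |f|\le c_0L\big\},
\end{equation}
where $c_0$ is a large constant. The bound on $|f|$ plays no role if $\xi$ is neutral and $c_0L$ exceeds the diameter. A norm $\mu$ induces a distance $\mu(x,y)$ on the torus, for which the Lipschitz condition reads $\nabla f\in K$.

We also use $\|\xi\|_{-1}^2=\langle\xi,(-\Delta)^{-1}\xi\rangle$, with the zero mode omitted, on the lattice or in the continuum. For every $f$ admitted in Eq.~(\ref{norm}), the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\langle\xi,f\rangle\le\|\xi\|_{-1}\|\nabla f\|_2+c_0L\,|\langle\xi,1\rangle| .
\end{equation}

\section{Clusters and distances of the {\AA}berg network}\label{s1}

We first recall the distance formula for token graphs \cite{token,heuvel}. Let $F(\eta,\eta')$ be the minimum of $\sum_e|j_e|$ over integer flows $j$ on active bonds with divergence $\eta-\eta'$. It is finite exactly when $\eta$ and $\eta'$ have the same $k_a$. Moving $\eta$ along one link changes $F$ by at most one, so $N_E\ge F$.

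Conversely, suppose $0<F<\infty$. A minimal flow has no directed cycle. It therefore contains a directed path from a site with $\eta-\eta'=1$ to a site with $\eta-\eta'=-1$. Some bond of this path leads from an up spin of $\eta$ to a down spin, and exchanging these spins lowers $F$ by one. Thus $N_E=F$, and linear programming duality gives
\begin{equation}\label{dual}
N_E=\max\Big\{\sum_x(\eta_x-\eta'_x)f_x:\ |f_x-f_y|\le1\text{ on active bonds}\Big\}.
\end{equation}

This identifies the clusters and their sizes. In a cluster, a given active bond of island $a$ carries opposite spins in a fraction $2k_a(m_a-k_a)/[m_a(m_a-1)]$ of the states. Each link joins two states, which gives $n_\ell$ in Eq.~(\ref{size}). The number of islands of odd size is even. Rounding $m_a/2$ up on half of them and down on the others maximizes all the binomials at once with $\sum_ak_a=n/2$. This proves Eq.~(\ref{phi}).

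Now let $n\ge10$. If every island has at most $n-3$ qubits, the islands can be gathered into two sets with $m\ge3$ and $n-m\ge3$ qubits. The spin of each set is conserved, so $\phi\le\beta_m\beta_{n-m}/\beta_n$. We have $\beta_{2r-1}=\beta_{2r}$ and $\beta_{2r+2}/\beta_{2r}=(2r+1)/(2r+2)$, so $\beta_{2r}$ is decreasing and log-convex in $r$. Therefore
\begin{equation}
\phi\le\frac{\beta_4\beta_{n-4}}{\beta_n}=\frac38\,\frac{n(n-2)}{(n-1)(n-3)}\le\frac{10}{21}<\frac12 .
\end{equation}
The remaining patterns are $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$. They give $\phi=1$, $\frac12$, $\frac{n}{2(n-1)}$ and $\frac{n}{4(n-1)}$, which proves the criterion (\ref{patterns}).

Equation (\ref{chi}) follows from $\sum_{i\ge2}s_i^2\le s_1(N_b-s_1)$. The value $N_b/4$ is reached exactly when there are two clusters of size $N_b/2$. By the list above, this is the pattern $(n-1,1)$.

\section{Distribution of the percolation threshold}

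Let $g\ge1$. Given the detunings, the bonds are cut independently, with probabilities $|\delta_i-\delta_j|/(g\delta)\le1/g$. At $\delta_i=v\delta$, the average of this probability over $\delta_j$ is $(\frac14+v^2)/g$. A qubit is thus isolated with probability $\kappa g^{-4}$, where
\begin{equation}
\kappa=\int_{-1/2}^{1/2}\Big(\frac14+v^2\Big)^4dv=\frac1{256}\Big(1+\frac43+\frac65+\frac47+\frac19\Big)=\frac{83}{5040}.
\end{equation}

Fix $\lambda=\kappa ng^{-4}$, and let $n_0$ be the number of isolated qubits. The isolation of a qubit is independent of that of all qubits more than two steps away. Isolating two qubits requires at least seven cut bonds. By the Chen--Stein bound \cite{agg}, the total variation distance from $n_0$ to a Poisson variable is at most a constant times the sum, over dependent pairs, of the joint probabilities and of the products of probabilities. This sum is $O(ng^{-7})=O(n^{-3/4})$.

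The dual lattice has $O(n3^m)$ simple cycles of length $m$, and each is entirely cut with probability at most $g^{-m}$. Outside an event of probability $O(ng^{-6})=O(n^{-1/2})$, every cut dual cycle is therefore a unit square around an isolated qubit. The boundary of an island is an edge-disjoint union of cut dual cycles. It then coincides with the boundary of a set of isolated qubits, so the island is that set or its complement. The pattern is thus $(n-n_0,1,\dots,1)$, and
\begin{equation}
\phi=2^{-n_0}\beta_{n-n_0}/\beta_n .
\end{equation}
The last ratio tends to one in probability, and $\phi\ge1/2$ exactly when $n_0\le1$. Since $\phi$ is nondecreasing in $J$, this proves the Poisson limit and Eq.~(\ref{law}).

Equivalently, $\kappa n(A\delta/J_c)^4$ converges to a variable with density $xe^{-x}$. If there is more than one island, some dual cycle is cut. Hence $\Prob(J_c>gA\delta)\lesssim ng^{-4}$ for all $g\ge6$. The first two moments of $n^{-1/4}J_c$ therefore converge, which gives Eq.~(\ref{mean}) and the standard deviation.

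Next, start from a large fixed $\lambda$ and increase $J$. With probability close to one, $n_0\ge2$ and there is no cut dual cycle longer than four. The isolated qubits are then not adjacent, and almost surely they are attached one at a time. So the pattern at $J_c$ is $(n-1,1)$ with probability tending to one.

It remains to justify two statements of the Discussion. Equation (\ref{phi}) gives $\phi\le(n+1)2^{-n_0}$, and at fixed $g<\infty$ the ratio $n_0/n$ tends in probability to a positive constant. Also, a bond is active with probability at most $\E[2g|r_{ij}|]=g$, and Eq.~(\ref{size}) gives $\log_2s\le\sum_a(m_a-1)\le\sum_ae_a$. Thus $\E\log_2s_1\le2ng=2C/A$.

\section{Transport of white noise for an arbitrary norm}\label{s3}

Let $\mu$ be any norm on $\mathbb R^2$, with dual ball $K$. Let $\xi_\Lambda$ be white noise of unit intensity on the unit torus, restricted to wave vectors $0<|k|\le\Lambda$. Put $T=\ln\Lambda$ and $\zeta=\xi_\Lambda\sqrt{2\pi/T}$, so that $\E\|\zeta\|_{-1}^2\to1$. We prove that
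\begin{equation}\label{gauss}
\lim_{\Lambda\to\infty}\E\|\zeta\|_\mu=w_K(0).
\end{equation}
For the Euclidean norm this limit is the constant $\kappa_1\approx0.8523$ of Ref.~\cite{aggt}. The flow (\ref{flow}), the martingale over scales and the use of gradient truncation are due to that work. Here a Legendre transform of Eq.~(\ref{MA}) replaces its radial equation, and we build a current and a potential from the same control.

{\it Step 1: the flow.} On any bounded convex domain, Eq.~(\ref{MA}) has a unique concave solution $w$, smooth inside and continuous up to the boundary \cite{le}. By uniqueness $w$ is even, so its maximum is $w(0)$. Define
\begin{equation}
U(y)=\max_{p\in K}\,[\,p\cdot y+w(p)\,].
\end{equation}

The maximum is attained inside $K$. Suppose instead that it is attained at $p_0\in\partial K$, so that $w(p)\le|y||p-p_0|$. Take a truncated cone with vertex $p_0$ on which $\dist(p,\partial K)\ge c|p-p_0|$. On this cone, concavity gives $|\nabla w|\le w/\dist(p,\partial K)\lesssim1$. As $\nabla w$ is injective, $\det D^2w$ is integrable on the cone. But $\det D^2w=w^{-2}\gtrsim|p-p_0|^{-2}$ is not, which is a contradiction.

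Thus $p\mapsto y=-\nabla w(p)$ is a diffeomorphism from the interior of $K$ onto $\mathbb R^2$. The function $U$ is smooth, with $\nabla U=p$, $D^2U=(-D^2w)^{-1}$ and $U-y\cdot\nabla U=w(p)=\sqrt{\det D^2U}$. Hence $u(t,y)=\sqrt t\,U(y/\sqrt t)$ satisfies
\begin{equation}\label{flow}
\partial_tu=\tfrac12\sqrt{\det D^2u},\qquad\nabla u\in K,\qquad u\ge\mu,\qquad u-y\cdot\nabla u\le\sqrt t\,w(0),
\end{equation}
together with $u(1,0)=w(0)$ and $\nabla u(1,0)=0$.

{\it Step 2: two martingales.} Let $B_t$ be a planar Brownian motion with covariance $tI/2$. A control is a bounded adapted pair $(S_t,b_t)$, where $S_t$ is a positive definite symmetric matrix of determinant one and $b_t\ge0$. Put
\begin{equation}
Y_t=\int_0^tS^{1/2}dB,\qquad X_t=\int_0^tb\,S^{-1/2}dB .
\end{equation}
Let $\tau$ be the first time at which $|Y_t|=R$ or $t=1-R^{-2}$. Before $\tau$, choose $b=\sqrt{\det D^2u}$ and $S=b\,(D^2u)^{-1}$, evaluated at $(1-t,Y_t)$. These coefficients are smooth and bounded up to $\tau$. After $\tau$, choose $S=I$ and $b=0$.

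Equation (\ref{flow}) and its gradient show that $-\partial_t+\frac14\tr(SD^2)$ annihilates both $u$ and $\nabla u$. By It\^o's formula,
\begin{equation}
\E\,u(1-\tau,Y_\tau)=w(0),\qquad X_1=\nabla u(1-\tau,Y_\tau)\in K .
\end{equation}
Since $u\ge\mu$, we have $\Prob(|Y_\tau|=R)=O(1/R)$, and hence $\E\sqrt{1-\tau}=O(1/R)$. The two inequalities in Eq.~(\ref{flow}) then give $\E\mu(Y_1)\le w(0)+O(1/R)$ and $\E X_1\!\cdot Y_1=\E X_1\!\cdot Y_\tau\ge w(0)-O(1/R)$.

The pair $(\ln S,b)$ takes values in a compact convex set. We approximate it in $L^2$ by a piecewise constant adapted process, condition on finitely many increments of $B$, and mollify. This yields a control that is constant on each of $M$ equal time intervals. Its value $(S_m,b_m)$ on the $m$th interval is a bounded smooth function, with bounded derivatives, of the earlier increments $Z_1,\dots,Z_{m-1}$. By the It\^o isometry, for every $\eps>0$ there is such a control for which $Y=\sum_mS_m^{1/2}Z_m$ and $X=\sum_mb_mS_m^{-1/2}Z_m$ obey
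\begin{equation}\label{control}
\E\mu(Y)\le w(0)+\eps,\qquad\E X\!\cdot Y\ge w(0)-\eps,\qquad\E\dist(X,K)^2\le\eps .
\end{equation}
We keep this control fixed while $\Lambda\to\infty$.

{\it Step 3: from time steps to length scales.} Let $\Lambda_m=\Lambda^{m/M}$, and let $\zeta_m$ be the part of $\zeta$ in the band $T\Lambda_{m-1}<|k|\le\Lambda_m$. The bands are independent. For a constant matrix $S$, define fields of zero mean by
\begin{equation}
-\nabla\cdot S\nabla v_m^S=\zeta_m,\qquad\nabla^\perp\psi_m^S=S\nabla v_m^S-\nabla v_m^I .
\end{equation}
The second equation is solvable because its right side has zero divergence and zero mean. Both fields are obtained from $\zeta_m$ by Fourier multipliers that are smooth in $S$ and homogeneous of degree $-2$ in $k$.

The average of $(e\cdot Se)^{-1}$ over unit vectors $e$ is $(\det S)^{-1/2}$. Differentiating in $S$ shows that the average of $ee^{\mathsf T}/(e\cdot Se)^2$ is $S^{-1}/2$ when $\det S=1$. The Gaussian vector $S^{1/2}\nabla v_m^S(x)$ therefore has covariance
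\begin{equation}\label{cov}
\frac{2\pi}{T}\sum_{k\in\text{band }m}\frac{S^{1/2}kk^{\mathsf T}S^{1/2}}{(k\cdot Sk)^2}\longrightarrow\frac{I}{2M},
\end{equation}
uniformly over the values of the control.

Define recursively $Z_m(x)=[S^{1/2}\nabla v_m^S(x)]_{S=S_m(x)}$, where $S_m(x)$ and $b_m(x)$ are the control evaluated at $Z_1(x),\dots,Z_{m-1}(x)$. These fields are stationary. Given the earlier bands, $Z_m(x)$ is a centered Gaussian vector with covariance (\ref{cov}). So $(Z_1(x),\dots,Z_M(x))$ converges in law to the Brownian increments, with bounded fourth moments. The corresponding fields $X(x)$ and $Y(x)$ thus satisfy Eq.~(\ref{control}) up to $o(1)$. The same conditioning and the chain rule give $\E|\nabla Z_m|^2\lesssim\Lambda_m^2+\sum_{l<m}\E|\nabla Z_l|^2$. By induction,
\begin{equation}\label{slow}
\E|\nabla S_m|^2+\E|\nabla b_m|^2\lesssim\Lambda_{m-1}^2 .
\end{equation}

Now define a potential and a current by
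\begin{equation}
f(x)=\sum_mb_m(x)\,v_m^{S_m(x)}(x),\qquad
j(x)=\nabla(-\Delta)^{-1}\zeta(x)+\nabla^\perp\sum_m\psi_m^{S_m(x)}(x).
\end{equation}
Then $-\nabla\cdot j=\zeta$ exactly. Given the earlier bands, $v_m^S$, $\psi_m^S$ and their $S$ derivatives have variance $\lesssim(T\Lambda_{m-1})^{-2}$. By Eq.~(\ref{slow}), the terms of $\nabla f$ and $j$ in which a derivative acts on the control have mean square $O(T^{-2})$. The modes outside the bands contribute $O(T^{-1}\ln T)$ in mean square. Hence
\begin{equation}\label{lift}
\E|\nabla f-X|^2+\E|j-Y|^2\to0 .
\end{equation}
Integration by parts gives $\|\zeta\|_\mu\le\int\mu(j)$, so $\limsup\E\|\zeta\|_\mu\le w(0)+\eps$.

{\it Step 4: the lower bound.} We must correct $f$, since $\nabla f$ is only close to $K$. We prove a quantitative scalar form of M\"uller's truncation theorem \cite{muller}. In this step the constants depend only on $K$.

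Put $h=\dist(\nabla f,K)$ and fix $0<\alpha<1$. Let $G\subset\mathbb R^2$ be the periodic set of points $x$ such that $h$ has average at most $\alpha^3$ on every disk centered at $x$. By the maximal inequality, its complement has area $\lesssim\alpha^{-6}\|h\|_2^2$ per period.

Take $x,y\in G$, and let $f_r$ be the average of $f$ over disks of radius $r=\alpha|x-y|$. The averages of $|\nabla f|$ on disks centered at $x$ or $y$ are $O(1)$. The Poincar\'e inequality then gives $|f-f_r|\lesssim r$ at both points. Every disk of radius $r$ centered on the segment $[x,y]$ lies in the disk of radius $2|x-y|$ around $x$. By convexity, $\dist(\nabla f_r,K)\le4\alpha$ on the segment. Therefore $|f(x)-f(y)|\le\gamma\,\mu(x-y)$, with $\gamma=1+O(\alpha)$.

The periodic function $\tilde f(x)=\inf_{y\in G}[f(y)+\gamma\mu(x-y)]$ has $\nabla\tilde f\in\gamma K$ and equals $f$ on $G$. If $G$ is empty, take $\tilde f=0$. The gradients of $f$ and $\tilde f$ agree almost everywhere on $G$, and differ by $O(1+h)$ elsewhere. So $\|\nabla(\tilde f-f)\|_2\lesssim\alpha^{-3}\|h\|_2$, and
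\begin{equation}
\gamma\|\zeta\|_\mu\ge\langle\zeta,\tilde f\rangle\ge\int j\cdot\nabla f-O(\alpha^{-3})\,\|\zeta\|_{-1}\|h\|_2 .
\end{equation}
Equations (\ref{control}) and (\ref{lift}) give $\gamma\liminf\E\|\zeta\|_\mu\ge w(0)-\eps-O(\alpha^{-3}\sqrt\eps)$. Taking $\alpha=\eps^{1/8}$ and letting $\eps\to0$ proves Eq.~(\ref{gauss}).

\section{Erd\H{o}s numbers of the {\AA}berg network}

We now prove Eq.~(\ref{erdos}). Let $\cC$ be the largest island, and $x^*$ the site of $\cC$ nearest to $x$, with a fixed rule for ties. Let $d(x,y)$ be the length of the shortest active path from $x^*$ to $y^*$. For $A=0$, $\cC$ is the whole lattice and $d=\mu$, so Steps 1 and 3 are not needed.

{\it Step 1: geometry of the largest island.} A bond with $|r_{ij}|>1/g$ is active whatever the detunings. Such bonds form an independent percolation of density $1-1/g>1/2$. We use two standard facts about its infinite cluster on $\mathbb Z^2$. Except with probability $O(e^{-cR})$, a given site is surrounded by a circuit of this cluster lying within distance $R$ \cite{grimmett}. For $t\ge|x-y|/c$, the probability that $x$ and $y$ are connected, but not by a path of length at most $t$, is $O(e^{-ct})$ \cite{ap}.

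The island of a site inside such a circuit either stays inside it or reaches it in $O(R^2)$ steps. Taking $R=c\sqrt t$, we obtain on $\mathbb Z^2$, with $\cC$ the infinite island,
\begin{equation}\label{tails}
\Prob\big(d(x,y)>t\big)\lesssim e^{-c\sqrt t}\quad(t\ge|x-y|/c),\qquad
\Prob\big(x\notin\cC\text{ and its island has more than }t\text{ sites}\big)\lesssim e^{-c\sqrt t}.
\end{equation}
Put $\theta=\Prob(0\in\cC)$. The semimetric $d$ is stationary and ergodic, with finite moments of all orders. For such a semimetric, the shape theorem \cite{bjorklund} provides a deterministic seminorm $\mu$ with $d(0,x)-\mu(x)=o(|x|)$ almost surely. It is a norm, since $\mu(x)\ge|x_1|+|x_2|$.

On the torus, a box of side $L/2$ has the same law as a box of $\mathbb Z^2$. By Eq.~(\ref{tails}), outside an event of probability $O(e^{-c\sqrt L})$, the large islands of overlapping boxes merge into $\cC$. Membership in $\cC$, and $d(x,y)$ for $|x-y|\le cL$, are then determined within one box, and the diameter of $d$ is below $c_0L$. The exceptional event is negligible because $d\le n$ and $N_E\le n^2$.

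We next show that $\max_{x,y}|d(x,y)-\mu(x,y)|=o(L)$ in probability. Apply the shape theorem at the finitely many points of a grid of mesh $\eps L$. Move arbitrary endpoints to the grid using Eq.~(\ref{tails}), and let $\eps\to0$. This proves the claim for $|x-y|\le cL/2$. For other pairs, cut a straight segment into a bounded number of such pieces to bound $d$ from above. Cut a shortest active path in the same way to bound it from below.

Call a site $x$ good if
\begin{equation}\label{good}
|d(x,y)-\mu(x,y)|\le\eps\,\mu(x,y)+\ell\qquad\text{for all }y .
\end{equation}
The shape theorem handles $|x-y|\le cL$, and the previous paragraph handles the remaining $y$. For every $\eps$ we can thus choose $\ell$ so that, for all large $L$, each site is good with probability at least $1-\eps$.

{\it Step 2: independent spins.} The islands other than $\cC$ contribute at most $\sum_am_a^2$ to $N_E$. By Eq.~(\ref{tails}), this sum has mean $O(n)$.

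The hub has $k=|\cC|/2+O(\sqrt n)$ up spins on $\cC$, in mean square. Given $k$, the up spins of the hub and of the target are independent uniform $k$-element subsets of $\cC$. They can be obtained from two independent fields of fair bits by flipping $O(\sqrt n)$ randomly chosen sites on average. Each flip changes the norm (\ref{norm}) by at most $c_0L$. By Eq.~(\ref{dual}),
\begin{equation}\label{iid}
\E\,\big|N_E-\|\xi\|_d\big|=O(n),
\end{equation}
where $\xi$ is the difference of the two fair fields. It vanishes outside $\cC$. Given the disorder, its values on $\cC$ are independent, with mean zero and variance $1/2$.

{\it Step 3: replacing $d$ by $\mu$.} Let $\xi_V$ be the restriction of $\xi$ to a set $V$ determined by the disorder. The lattice Green function is $O(\ln n)$ on the diagonal, so $\E\|\xi_V\|_{-1}^2\lesssim\E|V|\ln n$. A $d$-Lipschitz function has $\|\nabla f\|_2^2\le\sum_{\langle xy\rangle}d(x,y)^2$, and this sum has mean $O(n)$. Equation (\ref{CS}) gives
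\begin{equation}\label{sparse}
\E\|\xi_V\|_d+\E\|\xi_V\|_\mu\lesssim\sqrt{n\,\E|V|\ln n}.
\end{equation}
Removing the bad sites therefore changes either norm by $O(n\sqrt{\eps\ln n})$ on average.

Let $V$ be the set of good sites, and let $f$ be admissible for $\|\cdot\|_\mu$. The function $\min_{y\in V}[(1-\eps)f(y)+d(x,y)]$, clipped at $\pm c_0L$, is admissible for $\|\cdot\|_d$. By Eq.~(\ref{good}), it is within $\ell$ of $(1-\eps)f$ on $V$. So $\|\xi_V\|_d\ge(1-\eps)\|\xi_V\|_\mu-\ell n$. The same argument applies with $d$ and $\mu$ exchanged. Letting $L\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{homog}
\E\,\big|\|\xi\|_d-\|\xi\|_\mu\big|=o(n\sqrt{\ln n}).
\end{equation}

{\it Step 4: replacing spins by white noise.} Tile the torus by rectangles $Q$ with sides $\ell$ or $\ell+1$, and put $q_Q=\sum_{x\in Q}\xi_x$. By the ergodic theorem, $|Q\cap\cC|/|Q|\to\theta$ in probability when $L\to\infty$ and then $\ell\to\infty$. We apply the central limit theorem given the disorder, noting that the variances also converge. It couples the $q_Q$, independently in each rectangle, to centered Gaussian variables $W_Q$ of variance $\theta|Q|/2$. The coupling satisfies $\E(q_Q-W_Q)^2\le\eps_\ell|Q|$, with $\eps_\ell\to0$.

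We realize the $W_Q$ as the integrals over $Q$ of a white noise $W$ of intensity $\theta/2$. Let $W_<$ be its part with $0<|k|\le1$, and let $\Pi$ denote averaging over each rectangle. We pass from $\xi$ to $W_<$ in three stages.

(i) Spreading $q_Q$ uniformly over $Q$ changes $\|\xi\|_\mu$ by $O(\ell n)$.

(ii) Replacing $q_Q$ by $W_Q$ changes it by $O(n\sqrt{\eps_\ell\ln n})$ on average. This follows from Eq.~(\ref{CS}), because the differences are conditionally independent and centered, and $\|1_Q/|Q|\|_{-1}^2\lesssim\ln n$.

(iii) Replacing $\Pi W$ by $W_<$ changes it by $O(\ell n)$ on average. This follows from Eq.~(\ref{CS}) and the following bound, in which $e_k$ are the normalized plane waves:
\begin{equation}
\E\|\Pi W-W_<\|_{-1}^2\lesssim\sum_{0<|k|\le1}\frac{\|\Pi e_k-e_k\|_2^2}{|k|^2}+\sum_{|k|>1}\|\Pi e_k\|_2^2\lesssim\ell^2n+\tr\Pi\lesssim\ell^2n .
\end{equation}

Rescaling to the unit torus and using Eq.~(\ref{gauss}) with $\Lambda=L$, we find
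\begin{equation}
\E\|W_<\|_\mu\simeq n\sqrt{\frac\theta2}\,\sqrt{\frac{\ln L}{2\pi}}\;w_K(0)=w_K(0)\,n\sqrt{\frac{\theta\ln n}{8\pi}} .
\end{equation}
The Gaussian Poincar\'e inequality bounds the variance of $\|W_<\|_\mu$ by $\sup\|f\|_2^2\le c_0^2n^2$, so its fluctuations are $O(n)$. Combining these estimates with Eqs.~(\ref{iid}) and (\ref{homog}), and letting $L\to\infty$ and then $\ell\to\infty$, proves Eq.~(\ref{erdos}).

For $A=0$ the network does not depend on the detunings, which are exchangeable. The state closest to the band center, with ties broken at random, is therefore uniform in the band. So Eq.~(\ref{erdos}) applies to this hub too.

\section{Bounds on the constant $w_0$}

Let $K=[-1,1]^2$. We use the comparison principle of Ref.~\cite{le}. Let $\tilde w$ be concave, smooth inside $K$, continuous on $K$ and zero on $\partial K$. Then $\tilde w\le w_K$ if $\tilde w^2\det D^2\tilde w\le1$, and $\tilde w\ge w_K$ if $\tilde w^2\det D^2\tilde w\ge1$.

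Take $\tilde w=\sqrt{P(p_1)P(p_2)}$, with $P$ concave and $P(\pm1)=0$. This function is concave. Writing $a_i=P'(p_i)^2$ and $z_i=-P(p_i)P''(p_i)$, direct differentiation gives
\begin{equation}\label{product}
\tilde w^2\det D^2\tilde w=\tfrac18\big[z_1(z_2+a_2)+z_2(z_1+a_1)\big].
\end{equation}
For $P=1-p^2$ this equals $1-p_1^2p_2^2\le1$, so $w_0\ge1$.

For the upper bound, let $I_0$ be the integral in Eq.~(\ref{bounds}), and define $P$ parametrically by
\begin{equation}
p=\frac1{I_0}\int_0^t(1+v^2)\,e^{-v^2-v^4/2}\,dv,\qquad P=\frac1{I_0}\,e^{-t^2-t^4/2},\qquad t\in\mathbb R .
\end{equation}
Then $P'=-2t$, $a=4t^2$ and $z=2/(1+t^2)$, so
\begin{equation}
z(z+a)=4\,\frac{1+2t^2+2t^4}{(1+t^2)^2}\ge4 .
\end{equation}
By the inequality of arithmetic and geometric means, the right side of Eq.~(\ref{product}) is at least one. Hence $w_0\le P(0)=1/I_0$, which completes the proof of Eq.~(\ref{bounds}). The trapezoidal rule with step $1/4$, evaluated by hand, gives $I_0\approx0.958$.

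\end{document}
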